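\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\cu}{\Sigma}
\newcommand{\cuo}{\Sigma^\circ}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bbo}{\mathbf{B}^\circ}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Hig}{\mathbf{Higgs}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\cfr}{\mathfrak{c}}
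\newcommand{\VH}{\mathsf{V}}
\newcommand{\tf}{\mathrm{tf}}

\begin{document}
\title[Hitchin and Calabi--Yau systems for all reductive groups]{Hitchin and Calabi--Yau integrable systems for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconescu--Donagi--Pantev identified the Hitchin system of a simple adjoint group of type ADE with the intermediate Jacobian fibration of a family of quasi-projective Calabi--Yau threefolds. Beck reached all simple adjoint groups by letting a finite group act on the threefolds and keeping the invariant part of the intermediate Jacobians. We remove both the finite group and the hypothesis on the structure group: the Hitchin system of every connected reductive group is generically the full intermediate Jacobian fibration of a family of smooth quasi-projective Calabi--Yau threefolds. In fact, an algebraic integrable system with a Lagrangian section is generically a Calabi--Yau integrable system if and only if its symplectic form is generically exact. For adjoint groups of type BCFG we give explicit threefolds, fibered over the curve in affine surfaces, which work on the whole complement of the discriminant. We also show that such surfaces do not exist for certain special linear groups.
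\end{abstract}
\maketitle

\section{Introduction}
An \emph{algebraic integrable system} consists of a symplectic variety $(M,\omega)$ and a projective morphism $M\to B$ whose general fiber is connected and Lagrangian. A section turns the general fiber into an abelian variety. We compare two constructions of such systems.

The first starts from a compact Riemann surface $\cu$ of genus $\geq 2$ and a connected reductive complex Lie group $G\neq 1$. It produces the Hitchin system
\[
h\colon \Hig(\cu,G)\to \Bb=\Bb(\cu,G)
\]
on the moduli space of topologically trivial semistable $G$-Higgs bundles (\cite{Hit1}, \cite{Fal}). Over the complement $\Bbo\subset\Bb$ of the discriminant its fibers are generalized Prym varieties. They depend on $G$ and not only on its Lie algebra (\cite{DG}, \cite{DP}).

The second starts from a family $\X\to B$ of smooth quasi-projective threefolds $X_b$ with nowhere vanishing $3$-forms $\Omega_b$. If $H^3(X_b,\Z)$ is pure of type $(2,1)+(1,2)$, the intermediate Jacobians
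\[
J^2(X_b)=H^3(X_b,\C)/\left(F^2H^3(X_b,\C)+H^3(X_b,\Z)\right)
\]
are abelian varieties. They form a \emph{Calabi--Yau integrable system} $J^2(\X/B)$ when the periods of $\Omega_b$ can serve as action variables, see Section \ref{s:sw}. This is the non-compact version of a construction of Donagi--Markman \cite{DM}.

By \cite{DDD} and \cite{DDP}, the Hitchin system of a simple adjoint group of type ADE is a Calabi--Yau integrable system. For a meromorphic analogue in type A see \cite{LL}. Beck \cite{Beck} treated all simple adjoint groups. In the types B, C, F, G his threefolds carry an action of a finite group $\Cc\neq1$, and the Hitchin fiber is only the part $J^2_\Cc(X_b)$ of $J^2(X_b)$ defined by $H^3(X_b,\Z)^\Cc$. In \cite{Beck2} he identified this part with the intermediate Jacobian of the orbifold $[X_b/\Cc]$, and suggested that orbifolds have to replace threefolds in these types. Beck--Donagi--Wendland \cite[Theorem B]{BDW} showed that crepant resolution does not help, because the resulting intermediate Jacobians are too large. Simply-connected groups enter these works through homology, and the other isogeny types are not treated.

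Our main result is that neither the group action nor any hypothesis on $G$ is needed.

\begin{thm}[= Theorem \ref{thm:reductive}]\label{thm:A}
Let $G\neq 1$ be any connected reductive complex Lie group. There are a smooth family $\X\to\Bb(\cu,G)$ of quasi-projective Calabi--Yau threefolds, a Zariski-open dense subset $U\subset\Bbo$ and an isomorphism
\[
J^2(\X/U)\cong \Hig(\cu,G)_{|U}
\]
of algebraic integrable systems. The set $U$ can be chosen to contain any given finite subset of $\Bbo$.
\end{thm}

This is an instance of a characterization of all Calabi--Yau integrable systems.

\begin{thm}[= Theorem \ref{thm:exact}]\label{thm:B}
An algebraic integrable system with a Lagrangian section is a Calabi--Yau integrable system over some Zariski-open dense subset of its base if and only if its symplectic form is exact over some such subset.
\end{thm}

The threefolds in these two theorems are built from the fibers of the integrable system. Those of \cite{DDP} and \cite{Beck} have more structure: they are fibered over $\cu$, and they come from one explicit family of affine surfaces which does not depend on $\cu$. For the groups where Beck needs $\Cc\neq 1$, we remove the group action and keep this structure.

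\begin{thm}[= Theorem \ref{thm:adjoint}]\label{thm:C}
Let $G$ be simple adjoint of type $\mathrm{B}_n$, $\mathrm{C}_n$, $\mathrm{F}_4$ or $\mathrm{G}_2$, with Cartan subalgebra $\tfr$ and Weyl group $W$. There is an explicit $\C^*$-equivariant family $\Y\to\tfr/W$ of affine surfaces with the following property. For every $\cu$, twisting by $K_\cu$ gives a flat family $\X\to\Bb(\cu,G)$ of quasi-projective Gorenstein threefolds with trivial canonical class. It is smooth over $\Bbo$, and
\[
J^2(\X/\Bbo)\cong\Hig(\cu,G)_{|\Bbo}
\]
as algebraic integrable systems over all of $\Bbo$.
\end{thm}

For example, the surfaces for $G=SO(2n+1,\C)$ are
\[
v\xi^2=\eta+p(v\eta),\qquad p(t)=t^n+a_2t^{n-1}+\dots+a_{2n}.
\]
Poincar\'e duality then gives the Hitchin systems of the simply-connected groups of these types, including $Sp(2n,\C)$, see Corollary \ref{cor:langlands}.

The proofs proceed as follows.
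\begin{enumerate}[label=\roman*)]
\item In Section \ref{s:cy} we divide a Slodowy slice by $\Cc$. From each quotient surface we remove a curve through all the quotient singularities, and we attach a line at infinity. Up to a split torsion summand, the second cohomology of the new surface is the cocharacter lattice of $G$.
\item In Section \ref{s:iso} we compare the resulting threefolds with Beck's over $\Q$ and then determine the integral lattice. This proves Theorem \ref{thm:C}.
\item In Section \ref{s:reductive} we first show that the surfaces of step i) have no analogue for $SL(n,\C)$ if $n$ is divisible by the square of a prime $\geq 11$. We then prove Theorems \ref{thm:A} and \ref{thm:B} with different threefolds, namely torsors under the canonical bundles of projective surfaces.
\end{enumerate}
Sections \ref{s:sw} and \ref{s:hitchin} contain the definitions and the known results on Hitchin systems that we use. We make no claim about singular Hitchin fibers. For non-adjoint $G$ we do not know whether one can always take $U=\Bbo$.

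\section{Abstract Seiberg--Witten differentials and periods}\label{s:sw}
Varieties, morphisms and differential forms are algebraic unless stated otherwise. The subscript $\tf$ denotes the quotient by torsion. We suppress Tate twists when we compare variations of Hodge structures (VHS).

A \emph{smooth integrable system} is a projective abelian scheme $A\to U$ of positive relative dimension over a smooth connected variety, with a symplectic form $\omega$ for which the fibers and the zero section are Lagrangian. For $\gamma\in H_1(A_b,\Z)$ define $\iota(\gamma)\in T_b^*U$ by
\[
\iota(\gamma)(v)=\oint_\gamma\omega(\tilde v,-),
\]
where $\tilde v$ is a $C^\infty$-lift of $v$. By the Arnold--Liouville theorem, $\iota$ induces an isomorphism $\mathrm{Lie}(A/U)\cong T^*U$ which identifies $(A,\omega)$ with $T^*U/\iota(H_1)$. In particular, $\iota$ determines $\omega$. If $\omega=d\theta$, then
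\begin{equation}\label{eq:exact}
\iota(\gamma)=d\oint_\gamma\theta .
\end{equation}

\begin{dfn}\label{dfn:pure}
A \emph{Calabi--Yau family} over $U$ is a smooth surjective quasi-projective morphism $\pi\colon\X\to U$ with connected fibers of dimension three, together with a nowhere vanishing relative $3$-form $\Omega$. It is \emph{pure} if the following hold.
\begin{enumerate}[label=\alph*)]
\item $R^3\pi_*\Z$ is a local system with stalks $H^3(X_b,\Z)$, and these form a pure VHS of type $(2,1)+(1,2)$.
\item The intersection form on $H_3(X_b,\Q)$ is non-degenerate. Equivalently, the natural map $H_3(X_b,\Q)=H^3_c(X_b,\Q)\to H^3(X_b,\Q)$, written $\gamma\mapsto\bar\gamma$, is bijective.
\item $[\Omega_b]\in F^2H^3(X_b,\C)$ for all $b$.
\end{enumerate}
\end{dfn}

Consider a pure family with Gau\ss--Manin connection $\nabla$. Following \cite[Section 2]{Beck}, we call $[\Omega]$ an \emph{abstract Seiberg--Witten differential} if $v\mapsto\nabla_v[\Omega]$ is an isomorphism $TU\to F^2$. In this case $J^2(\X/U)$ carries a unique symplectic form with Lagrangian fibers and zero section such that
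\begin{equation}\label{eq:action}
\iota(\bar\gamma)=d\int_\gamma\Omega,\qquad \gamma\in H_3(X_b,\Q).
\end{equation}
This is \cite[Proposition 2.0.2]{Beck} applied to the intersection form. We call the result the \emph{Calabi--Yau integrable system} of $(\X,\Omega)$.

\begin{lem}\label{lem:criterion}
Let $(A,\omega)\to U$ be a smooth integrable system and $(\X,\Omega)$ a pure Calabi--Yau family over $U$. Suppose that there is an isomorphism $H^3(X_b,\Z)_\tf\cong H_1(A_b,\Z)$ of VHS under which the map $\iota$ of $(A,\omega)$ satisfies \eqref{eq:action}. Then $[\Omega]$ is an abstract Seiberg--Witten differential, and $J^2(\X/U)\cong A$ as algebraic integrable systems.
\end{lem}
\begin{proof}
The rule $\langle\bar\gamma,x\rangle=\int_\gamma x$ defines a flat non-degenerate pairing on $H^3$. Since $H^3_c\to H^3$ is a morphism of Hodge structures, $F^2$ is its own annihilator. Equation \eqref{eq:action} says that $\iota(x)(v)=\langle x,\nabla_v[\Omega]\rangle$. As $\iota$ induces an isomorphism $H^3/F^2\to T^*U$, its transpose $v\mapsto\nabla_v[\Omega]$ is an isomorphism onto $F^2$. The two symplectic forms on $J^2(\X/U)\cong A$ have the same map $\iota$, so they agree.
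\end{proof}

\section{VHS of Hitchin systems}\label{s:hitchin}
Let $\Lambda\subset\tfr$ be the cocharacter lattice of $G$. Put $\cfr=\tfr/W$ and let $\cfr^\circ$ be the complement of the discriminant. The $W$-module $\Lambda$ defines a local system on $\cfr^\circ$, also denoted by $\Lambda$. We let $\C^*$ act on $\tfr$ with weight one. Then $\Bb$ is the affine space of sections of $K_\cu\times_{\C^*}\cfr$. The subset $\Bbo$ consists of the sections which meet the discriminant only at smooth points and transversally.

For $b\in\Bbo$ let $\tilde\cu_b\subset\mathrm{tot}(K_\cu\otimes\tfr)$ be the cameral curve. Let $j\colon\cuo\hookrightarrow\cu$ be the complement of its branch points and $\Lambda_b$ the induced local system on $\cuo$. The lattices
\[
\VH_b=H^1(\cu,j_*\Lambda_b)_\tf\subset H^1(\tilde\cu_b,\tfr)^W
\]
form a VHS $\VH$ of weight one on $\Bbo$. The cup product and a $W$-invariant inner product on $\Lambda$ give a polarization $Q$. The tautological $\tfr$-valued $1$-form on $\tilde\cu_b$ gives a section $\lambda$ of $F^1\VH$.

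\begin{thm}\label{thm:hitchin}
Let $G\neq 1$ be connected and reductive.
\begin{enumerate}[label=\alph*)]
\item \textup{(\cite{Hit1}, \cite{Hit2}, \cite{Fal}, \cite{DP})} The map $h$ is projective. It has a Lagrangian section over $\Bb$, the Hitchin section, which lies in the smooth locus of $\Hig(\cu,G)$. With this section, $h$ is a smooth integrable system over $\Bbo$. The symplectic form $\omega_H$ on the smooth locus has weight one for the scaling of Higgs fields.
\item \textup{(\cite[Section 3]{DP}, \cite[Section 8]{HHP}, \cite[Sections 3.3--3.6]{Beck})} If $G$ is simple adjoint, there is an isomorphism $H_1(h^{-1}(b),\Z)\cong\VH_b$ of VHS over $\Bbo$. Under it, $\iota(\gamma)=\kappa\, dQ(\gamma,\lambda)$ for a constant $\kappa\neq 0$.
\end{enumerate}
\end{thm}

By a) and Cartan's formula, $\omega_H=d\theta_H$, where $\theta_H$ is the contraction of $\omega_H$ with the vector field of the scaling action.

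\section{Non-compact Calabi--Yau threefolds of type BCFG}\label{s:cy}
In this section and the next, $G$ is simple adjoint with Dynkin diagram $\Delta=\mathrm{B}_n$ ($n\geq2$), $\mathrm{C}_n$ ($n\geq3$), $\mathrm{F}_4$ or $\mathrm{G}_2$.

\subsection{Slodowy slices}
Let $E=\C^2$ with coordinates $(r,y)$. We define a reflection group $\Cc$ on $E$ and its discriminant $\delta$.
\begin{itemize}
\item If $\Delta\neq\mathrm{G}_2$, then $\Cc=\Z/2\Z$ acts by $r\mapsto-r$, and $\delta=r^2$. The coordinates on $E/\Cc$ are $(\delta,y)$.
\item If $\Delta=\mathrm{G}_2$, then $\Cc=S_3$ is generated by $(r,y)\mapsto(y,r)$ and $(r,y)\mapsto(\zeta r,\zeta^{-1}y)$, where $\zeta=e^{2\pi i/3}$. The coordinates on $E/\Cc$ are $e=ry$ and $u=(r^3+y^3)/2$, and $\delta=u^2-e^3$.
\end{itemize}
In both cases $\sqrt\delta$ is a polynomial on $E$ on which $\Cc$ acts by the determinant. Put $p(t)=t^n+a_2t^{n-1}+\dots+a_{2n}$ and define $f$ by the following table, in which $\mathrm{D}_3=\mathrm{A}_3$.
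\[
\begin{array}{c|c|c|c}
\Delta&\Delta_h&f&\text{weights of }r,y,x\\ \hline
\mathrm{B}_n&\mathrm{D}_{n+1}&y\delta+p(y)&n-1,\ 2,\ n\\
\mathrm{C}_n&\mathrm{A}_{2n-1}&y^2-p(\delta)&1,\ n,\ n\\
\mathrm{F}_4&\mathrm{E}_6&\delta^2+y^3+a_2y\delta+a_6\delta+a_8y+a_{12}&3,\ 4,\ 6\\
\mathrm{G}_2&\mathrm{D}_4&u+a_2e+a_6&2,\ 2,\ 3
\end{array}
\]
The parameter $a_i$ has weight $i$. Let $\Sc$ be the family of surfaces $x^2=f$ in $\C\times E$, with $\Cc$ acting on $x$ by the determinant. The form $\nu=dr\wedge dy/x$ generates the relative dualizing sheaf. It is $\Cc$-invariant and has weight one.

The monomials attached to the $a_i$ are a basis of the invariant part of the Jacobian algebra. So $\Sc$ is the $\C^*\times\Cc$-equivariant semi-universal deformation of the singularity $\Delta_h$ with its folding symmetry. By \cite[Sections 6.2 and 8.7]{Slo} its parameter space is $\cfr$, and $\Sc\to\cfr$ is the Slodowy slice which \cite[Section 5]{Beck} attaches to $G$. Our weights are half of those in \cite{Beck}, so no spin bundle is needed.

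Given a $\C^*$-equivariant family $\mathcal V\to\cfr$, its \emph{twist} is the pullback of $K_\cu\times_{\C^*}\mathcal V$ along the evaluation map $\cu\times\Bb\to K_\cu\times_{\C^*}\cfr$. We regard it as a family over $\Bb$. Beck's family $\X^h$ is the twist of $\Sc$. Since $\nu$ has weight one, it defines a generator $\Omega^h$ of $K_{\X^h/\cu\times\Bb}\otimes K_\cu=K_{\X^h/\Bb}$. We use the following known facts.

\begin{thm}[{\cite{Slo}, \cite[Sections 4 and 5]{Beck}, \cite[Section 2]{Beck2}}]\label{thm:known}\leavevmode
\begin{enumerate}[label=\alph*)]
\item Each surface $S_c$ is irreducible and homotopy equivalent to a bouquet of $2$-spheres. For $c\in\cfr^\circ$ it is smooth and $H_2(S_c,\Z)$ is the root lattice of $\Delta_h$. The local system $H^2(S_c,\Z)^\Cc$ on $\cfr^\circ$ is $\Lambda$, and $[\nu_c]\neq0$.
\item Let $c$ be a smooth point of the discriminant, lying under the wall of a root $\alpha$. Then the singularities of $S_c$ are nodes. Up to sign, their vanishing cycles are the roots of $\Delta_h$ which restrict to $\alpha$ on $\Lambda$.
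\item The family $\X^h$ is smooth over $\Bbo$. The Leray spectral sequence of $X^h_b\to\cu$ gives an isomorphism $H^3(X^h_b,\Q)^\Cc\cong\VH_b\otimes\Q$ of VHS. It sends $[\Omega^h]$ to a non-zero constant multiple of $\lambda$.
\end{enumerate}
\end{thm}

Part c) is the rational form of \cite[Theorem 5.2.1]{Beck}. We do not use its integral form.

\begin{lem}\label{lem:trivial}
The families $\Sc$ over $\cfr^\circ$ and $\X^h$ over $\Bbo$ are $\Cc$-equivariantly topologically locally trivial. The intersection form on $H_3(X_b^h,\Q)^\Cc$ is non-degenerate, and it induces a constant multiple of $Q$ on $\VH_b\otimes\Q$.
\end{lem}
\begin{proof}
Choose a weighted homogeneous norm on $\C\times E$ which is invariant under $S^1\times\Cc$ and smooth away from the origin. Its spheres are transversal to $S_0$. By rescaling, all large spheres are transversal to $S_c$, uniformly for $c$ in a compact set. A Hermitian metric on $K_\cu$ transfers this to $\X^h$. The first claim now follows from the equivariant Ehresmann theorem.

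Let $\pi\colon X_b^h\to\cu$ be the projection. The links at infinity of its fibers are rational homology spheres. Hence $R^q\pi_!\Q=0$ for $q\neq2,4$, and $R^2\pi_!\Q\to R^2\pi_*\Q$ is an isomorphism. By the Leray spectral sequence, $H^3_c(X_b^h,\Q)\to H^3(X_b^h,\Q)$ is an isomorphism. Moreover, the intersection form is the cup product on $\cu$ combined with the intersection form of the fibers. On $\Lambda\otimes\Q$ the latter is definite and $W$-invariant, hence unique up to scale.
\end{proof}

\subsection{Construction of surfaces}
Let $\Dc\subset\Sc/\Cc$ be the reduced divisor $\delta=0$. A reflection fixes its mirror and changes the sign of $x$. So $\Dc$ projects bijectively onto $\{\delta=0\}\times\cfr\subset E/\Cc\times\cfr$. The curve $\delta=0$ is a line or a cuspidal cubic. Thus $\Dc$ is $\C^*$-equivariantly homeomorphic to $\C\times\cfr$.

The group $\Cc$ acts freely on $\Sc\cap\{\delta\neq0\}$. With $z=x/\sqrt\delta$, the quotient is
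\[
\Y'=\Sc/\Cc-\Dc=\{\Phi=0,\ \delta\neq0\},\qquad \Phi=\delta z^2-f .
\]
Let $(q_1,q_2)$ be the coordinates on $E/\Cc$. The residue of $dq_1\wedge dq_2\wedge dz/\Phi$ is $dq_1\wedge dq_2/(2\sqrt\delta\,x)$. This is a constant multiple of $\nu$, because $dq_1\wedge dq_2$ is a constant multiple of $\sqrt\delta\,dr\wedge dy$.

We now attach a line at infinity to each fiber. Such attachments are standard for open surfaces, cf.\ \cite{Fuj}. Here they have to be compatible with $\nu$ and with the $\C^*$-action.

\begin{prop}\label{prop:surfaces}
There is a flat affine $\C^*$-equivariant family $\Y\to\cfr$ of irreducible Gorenstein surfaces which contains $\Y'$ as an open subset and has the following properties.
\begin{enumerate}[label=\roman*)]
\item The form $\nu$ extends to a generator of the relative dualizing sheaf.
\item The complement $\Lc=\Y-\Y'$ is equivariantly isomorphic to $\C\times\cfr$, and $\Y\to\cfr$ is smooth along $\Lc$.
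\item The function $1/\delta$ is regular on $\Y$ with divisor $m\Lc$. Here $m=1$ for $\mathrm{B}_n$, $\mathrm{C}_n$ and $m=3$ for $\mathrm{F}_4$, $\mathrm{G}_2$. In particular, $m$ is odd.
\end{enumerate}
\end{prop}
\begin{proof}
First let $\Delta\neq\mathrm{G}_2$. On $\{\delta\neq0\}$ we introduce homogeneous coordinates $(v,\eta,\xi)$ by $\delta=1/v$ and
\[
\begin{array}{c|c|c|c}
\Delta&y&z&N\\ \hline
\mathrm{B}_n&v\eta&v\xi&0\\
\mathrm{C}_n,\ n=2k&v^{-k}(1+v\eta)&v^{2-k}\xi&n-1\\
\mathrm{C}_n,\ n=2k+1&iv^{1-k}\xi&iv^{-k}(1+v\eta)&n-1\\
\mathrm{F}_4&\eta/v&\xi&3
\end{array}
\]
In each case $d\delta\wedge dy\wedge dz=\pm v^{-N}dv\wedge d\eta\wedge d\xi$ and $\Phi=v^{-N}\Phi'$, where
\begin{align*}
\mathrm{B}_n\colon\quad&\Phi'=v\xi^2-\eta-p(v\eta),\\
\mathrm{C}_n\colon\quad&\Phi'=v^2\xi^2-v\eta^2-2\eta+a_2+a_4v+\dots+a_{2n}v^{n-1},\\
\mathrm{F}_4\colon\quad&\Phi'=v^2\xi^2-\eta^3-v-a_2\eta v-a_6v^2-a_8\eta v^2-a_{12}v^3 .
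\end{align*}
Define $\Y=\{\Phi'=0\}\subset\C^3\times\cfr$. The two powers of $v$ cancel in the residue, which gives i). For $\mathrm{B}_n$ and $\mathrm{C}_n$, the restriction of $\Phi'$ to $v=0$ is linear in $\eta$ with constant non-zero slope. For $\mathrm{F}_4$ we have $\Lc=\{v=\eta=0\}$, and near $\Lc$ the equation reads $\eta^3=v\cdot(\text{unit})$. In all cases $\xi$ is a coordinate on the fibers of $\Lc$. This gives ii) and iii).

Now let $\Delta=\mathrm{G}_2$. We replace the coordinate $u$ by $\eta=f$, so that
\[
\Phi=\delta z^2-\eta,\qquad \delta=(\eta-a_2e-a_6)^2-e^3 .
\]
Regard $(e,z)$ as a chart of $T^*\Pp^1$, whose other chart $(s,\xi)$ is given by $e=1/s$ and $z=s^2\xi$. Then $de\wedge dz=-ds\wedge d\xi$ and
\[
\delta=s^{-3}\delta^*,\qquad \delta^*=s(s\eta-a_2-a_6s)^2-1,\qquad \Phi=s\delta^*\xi^2-\eta .
\]
Let $\Y\subset T^*\Pp^1\times\C\times\cfr$ be given by $\Phi=0$, $\delta\neq0$ in the first chart and by $\Phi=0$, $\delta^*\neq0$ in the second. It is affine, because $(\delta,\delta^*)$ is a section of the ample bundle $\Oo(3)$ on $\Pp^1\times\C\times\cfr$. We have $\Lc=\{s=\eta=0\}$, and there $\partial\Phi/\partial\eta=-1$. Since $1/\delta=s^3/\delta^*$, all three properties hold.

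In all types each fiber of $\Y$ is a hypersurface in a smooth threefold, so the family is flat and Gorenstein. The irreducible surface $Y'_c$ is dense in $Y_c$.
\end{proof}

\subsection{Construction of threefolds}
Let $\X\to\Bb$ and $\X'\to\Bb$ be the twists of $\Y$ and $\Y'$. We have open embeddings
\begin{equation}\label{eq:open}
\X\hookleftarrow\X'\hookrightarrow\X^h/\Cc .
\end{equation}
The morphism $\X\to\cu\times\Bb$ is affine, flat and Gorenstein. So $\X\to\Bb$ is a flat family of quasi-projective Gorenstein threefolds. The form $\nu$ defines a generator $\Omega$ of $K_{\X/\Bb}$, which agrees with $\Omega^h$ on $\X'$. The family is smooth over $\Bbo$. On $\X'$ this follows from Theorem \ref{thm:known} c), and on the complement from Proposition \ref{prop:surfaces} ii).

\begin{lem}\label{lem:constant}
Let $g$ be one of the families $\Y$, $\Y'$ over $\cfr^\circ$ or $\X$, $\X'$ over $\Bbo$, or a base change of one of them to a complex manifold. Then the sheaves $R^qg_*\Z$ are local systems, and their stalks are the cohomology groups of the fibers.
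\end{lem}
\begin{proof}
The families $\Sc/\Cc$, $\Dc$, $\Lc$ and their twists are topologically locally trivial over these bases. By the long exact sequences for an open subset and its complement, the sheaves $R^qg_!\Z$ are local systems. They commute with base change. Since $g$ is smooth, Poincar\'e--Verdier duality gives the claim.
\end{proof}

\subsection{Cohomology of the surfaces}
\begin{prop}\label{prop:H2}
For $c\in\cfr^\circ$ we have $H^q(Y_c,\Z)=0$ if $q\neq0,2$. There is an isomorphism of local systems
\[
H^2(Y_c,\Z)\cong\Lambda\oplus\Z/m\Z .
\]
A class in $H^2(Y_c,\Z)$ and its component in $\Lambda=H^2(S_c,\Z)^\Cc$ have the same pullback to the rational cohomology of $S_c\cap\{\delta\neq0\}$.
\end{prop}
\begin{proof}
We drop the index $c$. Let $R\subset S$ be the reduced curve $\delta=0$, so that $D=R/\Cc$ and $Y'=(S-R)/\Cc$.

\emph{Step 1: the map $\delta_*\colon H_1(Y',\Z)\to H_1(\C^*,\Z)$ is an isomorphism.}
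The covering $S-R\to Y'$ gives an exact sequence
\[
H_1(S-R,\Z)\to H_1(Y',\Z)\to\Cc^{ab}=\Z/2\Z\to0 .
\]
As $S$ is simply connected, the first group is generated by the meridians of the components of $R$. The group $\Cc$ permutes these components transitively, because $D$ is irreducible. So the image of the first map is generated by one class $\mu$.

The restriction of $f$ to a mirror $\{r'=0\}$ is a non-constant polynomial. Choose a zero of it. There $df\neq0$, since $S$ is smooth. In type $\mathrm{G}_2$ this shows that the zero is not the origin. Since $f$ is invariant under the reflection, $(x,r')$ are local coordinates on $S$ at this point, and the reflection acts on them by $-1$. The path $t\mapsto(0,\varepsilon e^{\pi it})$, $0\le t\le 1$, therefore projects to a loop $\mu'$ in $Y'$. It maps to the generator of $\Cc^{ab}$ and satisfies $2\mu'=\mu$. Hence $\mu'$ generates $H_1(Y',\Z)$. The function $\delta=r'^2\cdot(\text{unit})$ has winding number one along $\mu'$, which proves the claim. In particular, $H^2(Y',\Z)$ is torsion-free.

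\emph{Step 2: $H^2(Y',\Z)=\Lambda$.}
The quotient $S/\Cc$ is a rational homology manifold. The curve $D$ is homeomorphic to $\C$, and a multiple of it is a principal divisor. So the Gysin sequence gives $H^2(S/\Cc,\Q)\cong H^2(Y',\Q)$. It follows that the restriction map
\[
\rho\colon H^2_\Cc(S,\Z)\to H^2_\Cc(S-R,\Z)=H^2(Y',\Z)
\]
in equivariant cohomology has finite kernel and cokernel. Removing the finitely many singular points of $R$ from $S$ does not change $H^2_\Cc$. The equivariant Gysin sequence then embeds the cokernel of $\rho$ into $H^1_\Cc(R^{sm},\Z)$, which is torsion-free. So $\rho$ is surjective, and $H^2(Y',\Z)=H^2_\Cc(S,\Z)_\tf$ by Step 1.

On the other hand, $H^1(S,\Z)=0$ and $H^3(\Cc,\Z)=0$. So the Borel spectral sequence gives $H^2_\Cc(S,\Z)_\tf=H^2(S,\Z)^\Cc=\Lambda$.

\emph{Step 3: attaching the line.}
The Gysin sequence of $L\cong\C$ in $Y$ is
\begin{multline*}
0\to H^1(Y,\Z)\to H^1(Y',\Z)\to H^0(L,\Z)\\
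\to H^2(Y,\Z)\to H^2(Y',\Z)\to0 .
\end{multline*}
By Step 1, the residue map $H^1(Y',\Z)\to H^0(L,\Z)$ is multiplication by $\pm m$ on $\Z$. Hence $H^1(Y,\Z)=0$, and we obtain an extension of local systems
\[
0\to\Z/m\Z\to H^2(Y,\Z)\to\Lambda\to0 .
\]
The higher cohomology vanishes because $Y$ is affine.

All parameters $a_i$ have even weight. So $-1\in\C^*$ acts on each fiber and induces an involution of this extension. It fixes the generator $[L]$ of $\Z/m\Z$. On $\Lambda$ it is a scalar by Schur's lemma. This scalar is $-1$, because $\nu$ has weight one and $[\nu]\neq0$. As $m$ is odd, the anti-invariant classes in $H^2(Y,\Z)$ map isomorphically onto $\Lambda$. This splits the extension.
\end{proof}

\section{Isomorphism with the Hitchin system}\label{s:iso}
Fix $b\in\Bbo$ and write $X$, $X'$, $X^h$ for the fibers over $b$. We denote their projections to $\cu$ by $\pi$. By Lemmas \ref{lem:trivial} and \ref{lem:constant}, the restriction maps induced by \eqref{eq:open} are morphisms of local systems on $\Bbo$.

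\subsection{Isomorphism of rational VHS}
\begin{lem}\label{lem:rational}
The restriction maps
\[
H^3(X,\Q)\to H^3(X',\Q)\leftarrow H^3(X^h/\Cc,\Q)
\]
are injective and have the same image.
\end{lem}
\begin{proof}
Let $Z$ be $X$ or $X^h/\Cc$, and put $F=Z-X'$. Then $Z$ is a rational homology manifold, and $F$ is homeomorphic to the total space of a line bundle on $\cu$. The Gysin sequence with rational coefficients is therefore
\[
H^1(\cu)\to H^3(Z)\to H^3(X')\to H^2(\cu)\to H^4(Z),
\]
where the outer maps are $a\mapsto\pi^*a\cup[F]$. Now $F$ is the support of the divisor of $1/\delta$ or of $\delta$ respectively, and these are sections of powers of $\pi^*K_\cu$. So $[F]$ is pulled back from $H^2(\cu,\Q)$, and the outer maps vanish. Thus both restriction maps are injective with image of codimension one.

For $Z=X$ the cokernel is the Hodge structure $\Q(-2)$ of weight four. By Theorem \ref{thm:known} c), $H^3(X^h/\Cc,\Q)$ is pure of weight three. So it maps to zero in this cokernel, and the two images coincide.
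\end{proof}

Together with Theorem \ref{thm:known} c), we obtain an isomorphism of VHS
\[
\Psi\colon H^3(X,\Q)\to\VH_b\otimes\Q .
\]
It sends $[\Omega]$ to a non-zero constant multiple of $\lambda$, since $\Omega=\Omega^h$ on $X'$.

By duality, $H_3(X',\Q)$ surjects onto $H_3(X,\Q)$ and onto $H_3(X^h/\Cc,\Q)$ with the same kernel. For two cycles in $X'$, the intersection number in $X$ is $1/|\Cc|$ times that of their preimages in $X^h$. So by Lemma \ref{lem:trivial} the intersection form of $X$ is non-degenerate and corresponds to a constant multiple of $Q$. We conclude that $(\X,\Omega)$ is a pure Calabi--Yau family over $\Bbo$, and that
\begin{equation}\label{eq:periods}
\int_\gamma\Omega=\kappa'\,Q(\Psi\bar\gamma,\lambda),\qquad\gamma\in H_3(X,\Q),
\end{equation}
for a constant $\kappa'\neq0$.

\subsection{Isomorphism of local systems}
\begin{prop}\label{prop:lattice}
The map $\Psi$ identifies $H^3(X,\Z)_\tf$ with $\VH_b$.
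\end{prop}
\begin{proof}
The discriminant of $b$ is a section of a positive power of $K_\cu$, so $\cuo$ is not compact. For an open set $V\subset\cuo$, Proposition \ref{prop:H2} and the Leray spectral sequence thus give
\begin{equation}\label{eq:leray}
H^3(\pi^{-1}(V),\Z)=H^1(V,\Lambda_b)\oplus H^1(V,\Z/m\Z).
\end{equation}
Let $\psi\colon H^3(X,\Z)\to H^1(\cuo,\Lambda_b)$ be restriction followed by the first projection. Choose small discs $V_i$ around the branch points, and let $V_i^*$ be the punctured discs. The Leray spectral sequence of $j$ gives
\[
H^1(\cu,j_*\Lambda_b)=\ker\Big(H^1(\cuo,\Lambda_b)\to\bigoplus_iH^1(V_i^*,\Lambda_b)\Big).
\]
The Leray spectral sequences are natural for the embeddings \eqref{eq:open}, so $\psi\otimes\Q=\Psi$. In particular, $\ker\psi$ is torsion. It remains to show that $\mathrm{im}\,\psi=H^1(\cu,j_*\Lambda_b)$.

Let $a\in H^1(\cu,j_*\Lambda_b)$. By \eqref{eq:leray}, the class $(a,0)$ on $\pi^{-1}(\cuo)$ vanishes on each $\pi^{-1}(V_i^*)$. By the Mayer--Vietoris sequence it extends to $X$. Hence $a\in\mathrm{im}\,\psi$.

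Conversely, let $a\in H^3(X,\Z)$, and consider a branch point with local monodromy $s_\alpha$. Since $G$ is adjoint, the root $\alpha\colon\Lambda\to\Z$ is surjective. So
\[
H^1(V_i^*,\Lambda_b)=\Lambda/(1-s_\alpha)\Lambda=\Lambda/\Z\alpha^\vee .
\]
We have to show that the image $a_i$ of $\psi(a)$ in this group is zero. It is torsion, because $\psi\otimes\Q=\Psi$. The Cartan matrices show that $\alpha^\vee$ is primitive in $\Lambda$, unless $\Delta=\mathrm{B}_n$ and $\alpha$ is short. So $a_i=0$ except possibly in this case.

In the remaining case we may take $\Lambda=\Z^n$, $\alpha=\epsilon_n$ and $\alpha^\vee=2\epsilon_n$ in the standard basis. The torsion subgroup of $\Lambda/\Z\alpha^\vee$ has order two, and $\alpha\bmod2$ is injective on it. By Theorem \ref{thm:known} b), the fiber of $X^h$ over the branch point has two nodes, with vanishing cycles $\epsilon_n\pm\epsilon_{n+1}$. They are interchanged by $\Cc$. A node satisfies $x=0$, and points with $x=\delta=0$ are fixed by $\Cc$. Hence $\delta\neq0$ at both nodes.

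After shrinking $V_i$, a contractible Milnor neighborhood $N\to V_i$ of one node therefore embeds into $X'\subset X$. Its part $N^*$ over $V_i^*$ is a fibration whose fiber is homotopy equivalent to $S^2$, with monodromy $-1$. So $H^3(N^*,\Z)=\Z/2\Z$. Here $m=1$, and the restriction map
\[
\Lambda/\Z\alpha^\vee=H^3(\pi^{-1}(V_i^*),\Z)\to H^3(N^*,\Z)=\Z/2\Z
\]
is evaluation on the vanishing cycle, that is, $\alpha\bmod2$. The class $a$ vanishes on $N$, hence on $N^*$. So $a_i=0$.
\end{proof}

\subsection{Isomorphism of algebraic integrable systems}
\begin{thm}\label{thm:adjoint}
Let $G$ be simple adjoint of type $\mathrm{B}_n$, $\mathrm{C}_n$, $\mathrm{F}_4$ or $\mathrm{G}_2$. The twist $\X\to\Bb(\cu,G)$ of $\Y$ is a flat family of quasi-projective Gorenstein threefolds with trivial canonical class. Over $\Bbo$ it is a pure Calabi--Yau family. After $\Omega$ is multiplied by a constant, $J^2(\X/\Bbo)\cong\Hig(\cu,G)_{|\Bbo}$ as algebraic integrable systems.
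\end{thm}
\begin{proof}
Only the last claim remains. Proposition \ref{prop:lattice} and Theorem \ref{thm:hitchin} b) give an isomorphism $H^3(X_b,\Z)_\tf\cong H_1(h^{-1}(b),\Z)$ of VHS. By \eqref{eq:periods}, the form $(\kappa/\kappa')\Omega$ satisfies \eqref{eq:action}. Now apply Lemma \ref{lem:criterion}.
\end{proof}

Let $J_2(\X/\Bbo)$ be the family of homology intermediate Jacobians, defined by the lattices $H_3(X_b,\Z)_\tf$. We identify the Hitchin bases of $G$ and of its Langlands dual group ${}^LG$ as in \cite{DP}.

\begin{cor}\label{cor:langlands}
In the situation of Theorem \ref{thm:adjoint}, $J_2(\X/\Bbo)\cong\Hig(\cu,{}^LG)_{|\Bbo}$.
\end{cor}
\begin{proof}
The lattice $H_3(X_b,\Z)_\tf$ is dual to $H^3(X_b,\Z)_\tf$, so $J_2$ is the dual family of $J^2$. Over $\Bbo$, the dual of the $G$-Hitchin system is the ${}^LG$-Hitchin system (\cite[Theorem A]{DP}, \cite[Corollary 3.6.2]{Beck}).
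\end{proof}

\section{Arbitrary reductive groups}\label{s:reductive}
\subsection{An obstruction for surfaces}
Both \cite{DDP} and Section \ref{s:iso} rest on surfaces whose second cohomology is the cocharacter lattice, up to a split torsion summand. Such surfaces do not exist for all groups. The proof uses an invariant from the theory of algebraic tori, namely the classes which vanish on all cyclic subgroups, cf.\ \cite{CTS}.

\begin{prop}\label{prop:nogo}
Let $\ell\geq11$ be a prime with $\ell^2\mid n$. There is no smooth family of connected quasi-projective surfaces $Y_t$ over a smooth connected variety $T$ such that
\begin{enumerate}[label=\roman*)]
\item $H^1(Y_t,\Z)=0$ and $H^2(Y_t,\Q)$ is pure of type $(1,1)$;
\item the groups $H^2(Y_t,\Z)$ form a local system $\Lambda\oplus F$, where $F$ is finite and $\Lambda$ is the cocharacter lattice of $SL(n,\C)$ with monodromy group $W=S_n$.
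\end{enumerate}
\end{prop}
\begin{proof}
Suppose that such a family exists. After shrinking $T$, it has a smooth projective compactification with relative normal crossing boundary. Let $Y\subset\bar Y$ be a fiber, with boundary $D$. Put $N=H^2(\bar Y,\Z)$, and let $P$ be the free abelian group on the components of $D$. The cokernel of $N\to H^2(Y,\Z)$ is finite by i), and it embeds into the torsion-free group $H_1(D,\Z)$. So we have an exact sequence
\begin{equation}\label{eq:pic}
0\to P\to N\to\Lambda\oplus F\to0 .
\end{equation}
By i) and \eqref{eq:pic}, $q(\bar Y)=p_g(\bar Y)=0$. Hence $N=\mathrm{Pic}(\bar Y)$. The monodromy group $\Gamma$ of $N$ is the finite group through which the Galois group of $\C(T)$ acts on the Picard group of the geometric generic fiber. Choose a subgroup $H\cong(\Z/\ell\Z)^2$ of $S_n$ which acts freely on $\{1,\dots,n\}$. After a finite \'etale base change, $\Gamma$ is an $\ell$-group with image $H$ in $S_n$.

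We claim that $N_\tf$ is a permutation module. Run the minimal model program for the generic fiber over $\C(T)$, see \cite[Section III.2]{Kol}. Each step contracts an orbit of disjoint $(-1)$-curves and splits off a permutation module. The final surface has nef canonical class, or is del Pezzo, or is a relatively minimal conic bundle. In the last case $\Gamma$ would have to interchange the two components of any singular fiber. As $|\Gamma|$ is odd, there are no singular fibers and $b_2=2$. In the other cases $b_2=10-K^2\leq10$. Now $\Gamma$ fixes an ample class, and its non-trivial irreducible rational representations have dimension at least $\ell-1\geq10$. So $\Gamma$ acts trivially on the rational Picard group of the final surface. This proves the claim, and hence $H^1(\Gamma,N_\tf)=0$.

Let $\Gamma'\subset\Gamma$ be a subgroup. The sequence $0\to\Lambda\to\Z^n\to\Z\to0$ gives $H^1(\Gamma',\Lambda)=\Z/k\Z$, where $k$ is the greatest common divisor of the orbit lengths of $\Gamma'$. Let $a$ be the class of $\ell$ in $H^1(\Gamma,\Lambda)=\Z/\ell^2\Z$. It is non-zero, but it vanishes on every cyclic subgroup. So does the image of $(a,0)$ in $H^2(\Gamma,P)$ under the connecting map of \eqref{eq:pic}. By Shapiro's lemma, $H^2(\Gamma,P)$ is a sum of character groups of subgroups of $\Gamma$, and characters are detected on cyclic subgroups. Therefore this image is zero, and $(a,0)$ lifts to $H^1(\Gamma,N)$. But $N\to\Lambda$ factors through $N_\tf$. So $a=0$, a contradiction.
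\end{proof}

\subsection{Twisted canonical bundles}
Torsors under a canonical bundle are known to be Calabi--Yau, see for example \cite{KM}. We single out one whose periods are prescribed by a $1$-form.

\begin{lem}\label{lem:torsor}
Let $\Tc\to B$ be a smooth surjective quasi-projective morphism with connected fibers of dimension two, where $B$ is smooth. Let $\theta$ be a relative $1$-form and $K=\Omega^2_{\Tc/B}$. There are a $K$-torsor $\X\to\Tc$ and a form $\Omega$ such that $(\X,\Omega)$ is a Calabi--Yau family over $B$ with the following property.

Suppose that $\Tc$ is projective over an open set $U\subset B$ and that $K$ is ample on the fibers $T_b$, $b\in U$. Then $(\X,\Omega)$ is pure over $U$, there is an isomorphism $H^3(X_b,\Z)\cong H_1(T_b,\Z)$ of VHS, and
\[
\int_\gamma\Omega=\oint_{\bar\gamma}\theta,\qquad\gamma\in H_3(X_b,\Q).
\]
\end{lem}
\begin{proof}
Trivialize $K$ on an open cover $\{V_i\}$, with transition functions $g_{ij}$. Let $\tau_i$ be the tautological relative $2$-form on the total space of $K_{|V_i}$. Glue these total spaces by translations so that
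\[
\tau_i-\tau_j=\theta\wedge d\log g_{ij}.
\]
This defines $\X$. The right-hand side is a relative $2$-form on a family of surfaces, hence closed. So the forms $d\tau_i$ glue to a relative $3$-form $\Omega$. Locally $\tau_i=t\,dx\wedge dy$, so $\Omega$ vanishes nowhere.

Over $U$ the family is topologically locally trivial. Fix $b\in U$ and drop the index. The manifold $X$ is diffeomorphic over $T$ to the total space of $K$. Pullback and Poincar\'e duality give isomorphisms of Hodge structures
\[
H^3(X,\Z)\cong H^3(T,\Z)\cong H_1(T,\Z),\qquad H_3(X,\Z)\cong H^1(T,\Z).
\]
In particular, $H^3(X,\Z)$ has type $(2,1)+(1,2)$. Write $\gamma^*\in H^1(T,\Q)$ for the class which corresponds to $\gamma\in H_3(X,\Q)$. The Thom class restricts to the Euler class, so $\bar\gamma=c_1(K)\cup\gamma^*$ in $H^3(T,\Q)$. By the hard Lefschetz theorem, $\gamma\mapsto\bar\gamma$ is bijective.

Choose $C^\infty$-forms $\beta_i$ with $\beta_i-\beta_j=d\log g_{ij}$. The forms $d\beta_i$ glue to a representative of $\pm2\pi i\,c_1(K)$. The forms $\tau_i-\theta\wedge\beta_i$ glue to a $C^\infty$-form on $X$. Since $T$ is projective, $d\theta=0$. So $\Omega$ is cohomologous to $-\theta\wedge d\beta_i$, that is,
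\[
[\Omega]=\pm2\pi i\,c_1(K)\cup[\theta]\in H^{2,1}(T).
\]
Thus the family is pure. Finally, with universal signs,
\[
\int_\gamma\Omega=\pm2\pi i\int_T\gamma^*\cup c_1(K)\cup[\theta]=\pm2\pi i\oint_{\bar\gamma}\theta .
\]
It remains to divide $\Omega$ by $\pm2\pi i$.
\end{proof}

\subsection{Exact integrable systems}
We apply Lemma \ref{lem:torsor} to the classical presentation of an abelian variety as the Albanese variety of a complete intersection surface.

\begin{prop}\label{prop:general}
Let $h\colon M\to B$ be a projective morphism to a smooth connected affine variety, and let $M'\subset M$ be the open set where $h$ is smooth. Let $o\colon B\to M'$ be a section such that $o^*\Omega^1_{M/B}$ is free, and let $\theta$ be a $1$-form on $M'$. Suppose that $(M,d\theta)$ is a smooth integrable system with zero section $o$ over a dense open set $B^\circ$.

Then for every finite set $F\subset B^\circ$ there are a Calabi--Yau family $(\X,\Omega)$ over $B$ and a dense open set $U$ with $F\subset U\subset B^\circ$, such that $(\X,\Omega)$ is pure over $U$ and $J^2(\X/U)\cong M_{|U}$ as algebraic integrable systems.
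\end{prop}
\begin{proof}
We may assume that $F\neq\emptyset$. Let $d=\dim B$, and choose an ample line bundle $\mathcal A$ on $M$ with $o^*\mathcal A$ trivial. On $M\times\Pp^2$ put $\mathcal H=(\mathcal A\boxtimes\Oo(1))^{\otimes k}$. Let $I$ be the ideal of the section $o'=(o,\mathrm{pt})$. Take $k\geq4$ so large that $I^2\mathcal H$ is globally generated and $H^0(I\mathcal H)\to H^0(I\mathcal H/I^2\mathcal H)$ is surjective.

The bundle $I\mathcal H/I^2\mathcal H$ on $B$ is free of rank $d+2$. So there are sections $s_1,\dots,s_d$ of $I\mathcal H$ whose differentials are linearly independent everywhere along $o'$. Add to each $s_i$ a general element of a finite-dimensional space of sections which generates $I^2\mathcal H$. By Bertini's theorem, the common zero scheme $Z$ of the $s_i$ then meets $M_b\times\Pp^2$ in a smooth surface for each $b\in F$. By properness, the same holds for all $b$ in an open set $U$ with $F\subset U\subset B^\circ$.

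Consider the open part of $Z\cap(M'\times\Pp^2)$ which is smooth of relative dimension two over $B$. It contains $o'(B)$. Let $\Tc$ be the union of those connected components of its fibers which meet $o'(B)$. This is an open subset by \cite[15.6.5]{EGA}, and it surjects onto $B$.

For $b\in U$, the Lefschetz theorem shows that $Z_b$ is connected, so that $T_b=Z_b$. It also shows that
\[
H_1(T_b,\Z)\cong H_1(M_b\times\Pp^2,\Z)=H_1(M_b,\Z).
\]
By adjunction, $K_{T_b}$ is the restriction of $\mathcal A^{\otimes kd}\boxtimes\Oo(kd-3)$, which is ample. Apply Lemma \ref{lem:torsor} to $\Tc$ and the pullback of $\theta$. Over $U$ we obtain a pure family with $H^3(X_b,\Z)\cong H_1(M_b,\Z)$ and $\int_\gamma\Omega=\oint_{\bar\gamma}\theta$. By \eqref{eq:exact}, equation \eqref{eq:action} holds. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{thm}\label{thm:reductive}
Let $G\neq1$ be a connected reductive complex Lie group and $F\subset\Bbo$ a finite set. There are a Calabi--Yau family $(\X,\Omega)$ over $\Bb(\cu,G)$ and a dense open set $U$ with $F\subset U\subset\Bbo$, such that $(\X,\Omega)$ is pure over $U$ and $J^2(\X/U)\cong\Hig(\cu,G)_{|U}$ as algebraic integrable systems.
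\end{thm}
\begin{proof}
Every vector bundle on the affine space $\Bb$ is free. By Theorem \ref{thm:hitchin} a), Proposition \ref{prop:general} applies to the Hitchin map, the Hitchin section and the form $\theta_H$.
\end{proof}

Exactness is also necessary.

\begin{thm}\label{thm:exact}
For a smooth integrable system $h\colon(A,\omega)\to B$ the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item Over some dense open subset of $B$ we have $\omega=d\theta$ for an algebraic $1$-form $\theta$.
\item Over some dense open subset of $B$, the system is isomorphic to the Calabi--Yau integrable system of a pure Calabi--Yau family.
\end{enumerate}
\end{thm}
\begin{proof}
After shrinking $B$, Proposition \ref{prop:general} shows that i) implies ii).

Assume ii). Since $[\Omega_b]\in F^2$, the functional $\bar\gamma\mapsto\int_\gamma\Omega_b$ on $H_1(A_b,\C)$ is given by a holomorphic $1$-form $\theta_b$ on $A_b$. Shrink $B$ so that it is affine and the relative de Rham cohomology of $\X$ is a vector bundle. Gau\ss--Manin connections are regular, and a flat isomorphism between regular connections is algebraic (\cite{Del}). Hence the $\theta_b$ form an algebraic relative $1$-form $\theta_{rel}$.

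The obstruction to lifting $\theta_{rel}$ to a $1$-form on $A$ lies in
\[
H^1(A,h^*\Omega^1_B)=H^0(B,\Omega^1_B\otimes R^1h_*\Oo_A).
\]
Up to sign it is $\nabla[\theta_{rel}]$ modulo $F^1$. It vanishes because $\nabla[\Omega]$ takes values in $F^2$. Choose a lift $\theta$, and subtract a form from $B$ so that $\theta$ pulls back to zero on the zero section.

The form $\omega-d\theta$ vanishes on the fibers. Its contraction with a lift of a tangent vector of $B$ is a holomorphic $1$-form on the fiber. By \eqref{eq:exact} and \eqref{eq:action} this $1$-form has no periods, so it is zero. As the fibers are compact and connected, $\omega-d\theta$ is pulled back from $B$. It vanishes on the zero section, so $\omega=d\theta$.
\end{proof}

For example, an elliptic K3 surface with a section satisfies neither condition, since its holomorphic $2$-form is not exact on any non-empty Zariski-open subset.

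\end{document}
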